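\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Ball}{\mathcal B}
\newcommand{\Cab}{\mathcal C_{\alpha,\beta}}

\title{Optimal uniform approximation on almost every curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and main results}

\subsection{Uniform exponents and singular vectors}

Let $n\ge2$. A point $x\in\R^n$ is \emph{totally irrational} if $1,x_1,\dots,x_n$ are linearly independent over $\Q$. Its irrationality measure function and its uniform exponent for linear forms are
$$
\psi^*_x(X)=\min_{\substack{(m_0,\dots,m_n)\in\Z^{n+1}\\ 0<\max_{j\ge1}|m_j|\le X}}|m_0+m_1x_1+\dots+m_nx_n|,
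\qquad
\hat\omega^*(x)=\liminf_{X\to\infty}\frac{-\log\psi_x^*(X)}{\log X}.
$$
Dirichlet's theorem gives $\hat\omega^*(x)\ge n$. The point is \emph{singular} if $X^n\psi^*_x(X)\to0$. The exponent $\hat\omega(x)$ of simultaneous approximation is defined in the same way from the function $\min_{1\le q\le X}\operatorname{dist}(qx,\Z^n)$. For totally irrational points of the plane, Jarn\'{\i}k \cite{J} proved that
\begin{equation}\label{jar}
\hat\omega(x)=1-1/\hat\omega^*(x).
\end{equation}

\subsection{Uniform approximation on planar curves}

How large can these exponents be at a totally irrational point of a given curve? For the parabola $(\xi,\xi^2)$ the maximum of $\hat\omega$ is $\frac{\sqrt5-1}2=0.618^+$. The upper bound is due to Davenport and Schmidt \cite{DS}. Roy \cite{R1} showed that it is attained, and later extended the result to conics defined over $\Q$ \cite{R2}. For the cubic $(\xi,\xi^3)$, Lozier and Roy \cite{LR} proved $\hat\omega\le0.7038^+$, and Moshchevitin \cite{M} recently constructed points with $\hat\omega\ge0.5485^+$.

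We answer the question for almost every curve. We find the maximum, and also the whole set of values of the exponent.

\begin{thm}\label{T1}
Let $f$ be a Lipschitz function on an interval, for example $f(\xi)=\xi^3$ on $[0,1]$. For almost all $(\alpha,\beta)\in\R^2$, the values of $\hat\omega$ at the totally irrational points of the curve
$(\xi,\,f(\xi)+\alpha\xi+\beta)$ form exactly the closed interval $\left[\frac12,\frac59\right]$.
\end{thm}

\subsection{General result about curves in $\R^n$}

Fix a compact interval $I$ of positive length and a Lipschitz map $f:I\to\R^{n-1}$. For $\alpha,\beta\in\R^{n-1}$ put
$$
\Cab=\{(\xi,\,f(\xi)+\alpha\xi+\beta):\ \xi\in I\},
$$
and let $\Cab^*$ be the set of totally irrational points of this curve. We shall use the functions
$$
\varphi_\gamma(h)=h\left(\frac14+\frac{\gamma}{(\log_2h)^2}\right),\qquad
\Psi_\gamma(X)=X^{-n}e^{-\varphi_\gamma(\log X)}=X^{-n-\frac14-\frac{\gamma}{(\log_2\log X)^2}} .
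$$
For $n\le w\le n+\frac14$ let $D(w)$ be the unique solution $D\ge0$ of
\begin{equation}\label{Dw}
\sqrt{w-n}+\sqrt{w-n+wD}=\sqrt{1-D}.
\end{equation}
This function decreases continuously from $D(n)=\frac1{n+1}$ to $D(n+\frac14)=0$.

\begin{thm}\label{T2}
For almost all $(\alpha,\beta)\in\R^{2n-2}$ the following statements hold.

\smallskip\noindent
{\bf(a)} The set of values of $\hat\omega^*$ on $\Cab^*$ is exactly $\left[n,\,n+\frac14\right]$.

\smallskip\noindent
{\bf(b)} If $\gamma<\frac1{16}$, then some $x\in\Cab^*$ satisfies $\psi_x^*(X)\le\Psi_\gamma(X)$ for all large $X$. If $\gamma>\frac1{16}$, then no $x\in\Cab^*$ does.

\smallskip\noindent
{\bf(c)} For $n<w\le n+\frac14$ the set $\{x\in\Cab^*:\hat\omega^*(x)\ge w\}$ has Hausdorff dimension $D(w)$. The set of singular points of $\Cab^*$ has Hausdorff dimension $\frac1{n+1}$.
\end{thm}

By (\ref{jar}), Theorem \ref{T1} is the case $n=2$ of part (a).

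\medskip\noindent
{\bf Remark 1.} The theorem is metric. It does not determine the optimal exponent on any prescribed curve, and in particular the problem for $(\xi,\xi^3)$ itself is not settled here. The exceptional set of parameters can be non-empty, as Roy's points on the parabola show. All the upper bounds in Theorem \ref{T2} are proved for every $\alpha$ and almost every $\beta$.

\medskip\noindent
{\bf Remark 2.} On the Veronese curve $(\xi,\dots,\xi^n)$ one has $\hat\omega^*\le2n-1$ by \cite{DS}; see \cite{P} for improvements. Bugeaud, Cheung and Chevallier \cite{BCC} asked for the dimension of the set of singular points of this curve. Part (c) answers their question for almost all of its affine images $\Cab$. For almost every line, Shah and Yang \cite{SY} obtained the upper bound $\frac12$ for this dimension. On analytic manifolds of dimension at least two which lie in no rational hyperplane, $\hat\omega^*$ takes the value $\infty$ \cite{KMW}, so the finite threshold is a feature of curves.

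\medskip\noindent
{\bf Remark 3.} The closest earlier results concern the whole space. The singular points of $\R^n$ form a set of dimension $n-1+\frac1{n+1}$ \cite{C,CC}. In the plane, the dimension of the set with a given uniform exponent was estimated in \cite{BCC} and determined by Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. Combined with the slicing theorems of Marstrand and Mattila (see \cite[Chapter 10]{Ma}), these results lead to the last assertion of (c), and for $n=2$ to the rest of (c) and to the supremum $\frac59$. Dimension formulas alone do not give the endpoint in (a), the presence of all values on one and the same curve, or the rate in (b). We prove all the statements directly.

\subsection{Idea of the proof}

Suppose that $\psi^*_x(e^h)\le e^{-nh-\varphi(h)}$ for all large $h$. The simplest way to achieve this is to have integer forms $P_k$ of height about $e^{h_k}$, each small enough at $x$ to be used until the next one appears. Then $x$ is within about $e^{-a_k}$ of the subspace $P_k=P_{k+1}=0$, where $a_k=h_k+nh_{k+1}+\varphi(h_{k+1})$. The points which admit such a chain up to $P_{k+1}$ fill about
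$$
\exp\bigl((n-1)a_k+h_k-\varphi(h_1)-\dots-\varphi(h_{k+1})\bigr)
$$
balls of radius $e^{-a_k}$. A random curve meets a given ball with probability about $e^{-(n-1)a_k}$. So we expect an infinite chain on the curve when
\begin{equation}\label{heur}
\varphi(h_1)+\dots+\varphi(h_{k+1})\le h_k\qquad\text{for all }k.
\end{equation}
For $\varphi(h)=\theta h$ this is a second order linear inequality for the partial sums. It has positive solutions exactly when $\theta\le\frac14$. The constant $\frac1{16}$ comes from a discrete form of Kneser's oscillation criterion.

The proof makes (\ref{heur}) precise in both directions. We construct measures on the sets of such chains, with errors small enough to handle the critical case. Conversely, we extract a solution of (\ref{heur}) from an arbitrary pattern of best approximations.

\subsection{Structure of the paper}

Section 2 contains the existence statements and the lower bounds for dimension. The passage from measures to curves in Section 2.4 adapts Kaufman's $L^2$ proof of the projection theorem \cite{K}. Section 3 contains the upper bounds. There we use the parametric geometry of numbers of Schmidt and Summerer \cite{SS}. The functions in Section 3.1 form a template in the sense of \cite{DFSU}. Lemma \ref{count} is a quantitative form of the upper bound in the variational principle of that paper, and we prove it by an integral inequality in the spirit of \cite{KKLM}. The main inequality is Proposition \ref{main}.

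Throughout, $N=n+1$. The letter $C$ and the symbols $\ll$, $\asymp$ involve constants which may change from line to line. Unless stated otherwise, they depend only on $n$.

\section{Construction of points with large uniform exponent}

\subsection{Lattices of affine functions}

We identify $P=(p_0,\dots,p_n)\in\R^N$ with the function $P(x)=p_0+p_1x_1+\dots+p_nx_n$. For $x\in\R^n$ and $t\ge0$ consider the Euclidean norm
$$
\|P\|_{x,t}=\bigl(|\nabla P|^2+e^{2t}P(x)^2\bigr)^{1/2}.
$$
The covolume of $\Z^N$ in this norm is $e^t$. Moving $x$ by $O(e^{-t})$ changes the norm by a bounded factor.

Let $Z$ be a rational affine subspace of dimension $d$. Take a basis of the lattice of integer forms vanishing on $Z$, and let $A(Z)$ be the volume of the parallelepiped spanned by their gradients. The restrictions of integer forms to $Z$ make up a lattice $\Gamma_Z$ of rank $d+1$. For $x\in Z$ the quotient norm on $\Gamma_Z$ is given by the same formula as above, with $\nabla$ replaced by the gradient $\nabla_Z$ along $Z$. The covolume of $\Gamma_Z$ is $e^t/A(Z)$.

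We call the triple $(Z,x,t)$ \emph{$\eta$-regular} if every non-zero vector of $\Gamma_Z$ has norm at least $\eta\,(e^t/A(Z))^{1/(d+1)}$. By Minkowski's second theorem, $\Gamma_Z$ then has a basis with norms $\ll_\eta(e^t/A(Z))^{1/(d+1)}$. Conversely, the existence of such a basis implies regularity, with $\eta$ depending on the implied constant.

\begin{lemma}\label{reg}
There is $\eta_0=\eta_0(n)>0$ with the following property. Let $(Z,x,s)$ be $\eta$-regular, and let $t-s$ be large enough in terms of $\eta$ and $n$. Then $(Z,y,t)$ is $\eta_0$-regular for at least half of the points $y$ of the disc $Z\cap\Ball(x,e^{-s})$.
\end{lemma}

\begin{proof}
For $d=0$ there is nothing to prove. Let $d\ge1$. After rescaling we may assume that $Z=\R^d$, $x=0$, $s=0$, and that the lattice has covolume one in the norm $\|\cdot\|=\|\cdot\|_{0,0}$. Put $X=\eta_0e^{t/(d+1)}$.

If $|y|\le1$ and $(Z,y,t)$ is not $\eta_0$-regular, then some lattice vector $P\ne0$ satisfies $|\nabla P|\le X$ and $|P(y)|\le Xe^{-t}$. For large $t$ we have $Xe^{-t}\le\eta/2\le\|P\|/2$, and hence $\|P\|\le4|\nabla P|\le4X$. For a given $P$ such points $y$ have measure $\ll Xe^{-t}/\|P\|$.

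A ball whose radius $r$ is large in terms of $\eta$ contains $\ll r^{d+1}$ lattice points. So the total measure of the bad points is
$$
\ll Xe^{-t}\sum_{0<\|P\|\le4X}\|P\|^{-1}\ll Xe^{-t}\bigl(X^d+O_\eta(1)\bigr)=\eta_0^{d+1}+o(1).
$$
It remains to choose $\eta_0$ small.
\end{proof}

\subsection{The measure $\nu$}

Let $T$ be a large constant depending on $n$ and $I$. Consider sequences with
\begin{equation}\label{adm}
h_0=0,\qquad h_1\ge T,\qquad\varphi_k\ge T,\qquad h_{k+1}\ge h_k+\varphi_k+T\qquad(k\ge1).
\end{equation}
For $k\ge0$ put
$$
s_k=h_k+nh_{k+1},\qquad a_k=s_k+\varphi_{k+1},\qquad b_k=a_k+h_{k+1}-h_k ,
$$
so that $s_k<a_k<b_k<s_{k+1}$. Let $\sigma$ be the continuous function on $[s_0,\infty)$ with $\sigma(s_0)=0$ which has slope $-1$ on $[s_k,a_k]$, slope $1$ on $[a_k,b_k]$ and slope $0$ on $[b_k,s_{k+1}]$. Then
\begin{equation}\label{sig}
\sigma(a_k)=h_k-\varphi_1-\dots-\varphi_{k+1}.
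\end{equation}

\begin{prop}\label{meas}
Under conditions {\rm(\ref{adm})} there is a probability measure $\nu$, supported in $I\times[-1,1]^{n-1}$, with the following properties.

\smallskip\noindent
{\bf1.} For every $x\in\operatorname{supp}\nu$ and every $k\ge1$,
\begin{equation}\label{UL}
\psi_x^*(Ce^{h_k})\le Ce^{-nh_{k+1}-\varphi_{k+1}},\qquad
\psi_x^*(C^{-1}e^{h_{k+1}})\ge C^{-1}e^{-nh_{k+1}-\varphi_{k+1}}.
\end{equation}
{\bf2.} For every $x\in\R^n$ and $s_k\le r\le s_{k+1}$,
\begin{equation}\label{frost}
\nu(\Ball(x,e^{-r}))\le C^{k+1}e^{-(n-1)(r-s_0)-\sigma(r)}.
\end{equation}
{\bf3.} For each $k$, the measure $\nu$ is the law of a random point which lies within $Ce^{-s_k}$ of a random point $x^{(k)}\in I\times[-1,1]^{n-1}$. The law of $x^{(k)}$ does not depend on the numbers $\varphi_j$ with $j>k$.
\end{prop}

By (\ref{UL}), all points of the support are totally irrational. Since $\psi^*_x$ is non-increasing, (\ref{UL}) also shows that
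\begin{equation}\label{exact}
\hat\omega^*(x)=n+\theta\ \text{ on }\operatorname{supp}\nu\qquad\text{if}\qquad\varphi_k/h_k\to\theta .
\end{equation}

\subsection{Proof of Proposition \ref{meas}}

Let $M$ be a large integer depending only on $n$. The constant $T$ is chosen after all other constants. We construct random primitive forms $P_k\in\Z^N$ and random points $x^{(k)}$ on the hyperplanes $Z_k=\{P_k=0\}$ such that
\begin{equation}\label{state}
Me^{h_k}\le|\nabla P_k|\le4Me^{h_k},\qquad(Z_k,x^{(k)},s_k)\text{ is $\eta_0$-regular}.
\end{equation}
Every choice of integer vectors which is not declared random is made by taking the first admissible one in a fixed enumeration.

We start with $P_0=1+Mx_n$. Let $\xi_0$ be the midpoint of $I$, and apply Lemma \ref{reg} to a small fixed disc in $Z_0$ around $(\xi_0,0,\dots,0,-1/M)$. As $s_0\ge T$, this disc contains a suitable point $x^{(0)}$.

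Now assume (\ref{state}). We drop the index $k$ from $P_k,Z_k,h_k,s_k,a_k,b_k$ and write
$$
h'=h_{k+1},\qquad\ell=h'+\frac{\varphi_{k+1}}{n-1},\qquad u=h'+n\ell=a+\ell-h .
$$
By (\ref{adm}) we have $b\le u\le s_{k+1}-T$. The inductive step consists of three moves.

\medskip\noindent
{\bf Move 1 (scales from $s$ to $a$).} The lattice $\Gamma_Z$ has covolume $\asymp e^{nh'}$ at $(x^{(k)},s)$. So $P$ extends to a basis $P,R,E_3,\dots,E_N$ of $\Z^N$ in which $R$ and the $E_i$ have quotient norms at most $C_1e^{h'}$. Here $C_1$ does not depend on $M$. The covolume is a determinant in which at least one column consists of coordinates of gradients. Hence after renumbering we have $|\nabla_ZR|\asymp e^{h'}$. Take $M\ge2C_1$. By subtracting a multiple of $P$ from $R$ we ensure that $|\nabla R|\le Me^{h'}$.

The subspace $Z'=\{P=R=0\}$ has dimension $n-2$, and $A(Z')\asymp e^{h+h'}$. Its point $x'$ nearest to $x^{(k)}$ is at distance $\ll e^{-s}$. The basis $E_3,\dots,E_N$ of $\Gamma_{Z'}$ shows that $(Z',x',s)$ is $\eta$-regular with $\eta\gg1$. We choose $y$ uniformly among the points of $Z'\cap\Ball(x',e^{-s})$ for which $(Z',y,a)$ is $\eta_0$-regular. By Lemma \ref{reg} they fill at least half of the disc.

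The covolume of $\Gamma_{Z'}$ at $(y,a)$ is $\asymp e^{(n-1)\ell}$. We choose a new basis of $\Gamma_{Z'}$ and reduce its lifts modulo $P$ and $R$. This gives a basis $P,R,E_3,\dots,E_N$ of $\Z^N$ with
\begin{equation}\label{E}
|\nabla E_i|\ll e^{\ell},\qquad|E_i(y)|\ll e^{\ell-a}.
\end{equation}

\noindent
{\bf Move 2 (scales from $a$ to $u$).} Choose $m$ uniformly among the integers with $2Me^{h'}\le m|\nabla P|\le3Me^{h'}$. There are $\asymp e^{b-a}$ of them. Put
$$
P_{k+1}=R+mP .
$$
This form is primitive and satisfies the first condition in (\ref{state}).

The vectors $e^{-h}\nabla P$ and $e^{-h'}\nabla R$ have bounded lengths and span an area $\asymp1$. So the point $z_m$ nearest to $y$ with $P(z_m)=e^{h-a}$ and $P_{k+1}(z_m)=0$ satisfies $|z_m-y|\ll e^{-a}$. We choose $z$ uniformly in the disc
$$
\Delta_m=Z_{k+1}\cap\Ball\bigl(z_m,e^{-a}/(8M)\bigr).
$$
On each of these discs $P\asymp e^{h-a}$. If $z\in\Delta_m$ and $z'\in\Delta_{m'}$, then $(R+mP)(z')=(m-m')P(z')$ and $(R+mP)(z)=0$. Therefore
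\begin{equation}\label{sep}
|m-m'|\ll e^{b}|z-z'|.
\end{equation}

By (\ref{E}) we have $|E_i(z)|\ll e^{\ell-a}$. Subtracting from $E_i$ a multiple of $P$ with coefficient $\ll e^{\ell-h}$, we get $|E_i(z)|\ll e^{h-a}$ while keeping $|\nabla E_i|\ll e^\ell$. This has two consequences.

First, $P,E_3,\dots,E_N$ have norms $\ll e^\ell$ at $(z,u)$, where $\Gamma_{Z_{k+1}}$ has covolume $\asymp e^{n\ell}$. So $(Z_{k+1},z,u)$ is $\eta$-regular with $\eta\gg1$.

Second, at $(z,b)$ the basis $P,P_{k+1},E_3,\dots,E_N$ of $\Z^N$ has norms $\ll e^{h'},e^{h'},e^\ell,\dots,e^\ell$. The product of these bounds is the covolume $e^b$, and $\ell\ge h'$. By Cramer's rule,
\begin{equation}\label{short}
\|Q\|_{z,b}\gg e^{h'}\qquad\text{for all }Q\in\Z^N\setminus\{0\}.
\end{equation}

\noindent
{\bf Move 3 (scales from $u$ to $s_{k+1}$).} We choose $x^{(k+1)}$ uniformly among the points of $Z_{k+1}\cap\Ball(z,e^{-u})$ which satisfy (\ref{state}) with $k+1$ in place of $k$. By Lemma \ref{reg} they fill at least half of the disc. This completes the inductive step.

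\medskip
A move with scales from $\tau$ to $\tau'$ displaces the point by $O(e^{-\tau})$, and $\tau'\ge\tau+1$. So the points converge to a limit $x$, which is within $O(e^{-\tau'})$ of the position after that move. Let $\nu$ be the law of $x$. Property 3 and the assertion about the support are clear.

In the notation above, $|x-z|\ll e^{-u}\le e^{-b}$. Hence $|P_k(x)|\ll e^{h-a}$, and (\ref{short}) holds with $x$ in place of $z$. Since $h-a=h'-b=-nh'-\varphi_{k+1}$, we obtain (\ref{UL}). These are closed conditions on $x$, so they hold on the whole support.

Finally, let $\tau\le r\le\tau'$. Given the past, the probability that the move with scales from $\tau$ to $\tau'$ ends in a prescribed ball of radius $O(e^{-r})$ is
\begin{equation}\label{one}
\ll\exp\bigl(-(n-1)(r-\tau)-\sigma(r)+\sigma(\tau)\bigr).
\end{equation}
For Moves 1 and 3 this holds because the discs have dimensions $n-2$ and $n-1$. For Move 2, by (\ref{sep}) the ball meets a proportion $\ll e^{a-\min(r,b)}$ of the discs $\Delta_m$, and it covers a proportion $\ll e^{-(n-1)(r-a)}$ of each.

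If the limit lies in a ball of radius $e^{-r}$, then every move with $\tau\le r$ ends within $O(e^{-\min(r,\tau')})$ of its centre. Multiplying the bounds (\ref{one}) we get (\ref{frost}). $\Box$

\subsection{Intersections with curves}

For $x=(\xi,y)\in I\times\R^{n-1}$ put $\pi_\alpha(x)=y-f(\xi)-\alpha\xi$, so that $\Cab=\pi_\alpha^{-1}(\beta)$. Fix an even smooth function $\chi\ge0$ on $\R^{n-1}$ with integral one, supported in the unit ball. Put $\chi_j(y)=e^{(n-1)j}\chi(e^jy)$.

For a probability measure $\nu$ on $I\times[-1,1]^{n-1}$ we define
$$
g_j(\alpha,\beta)=\int\chi_j(\beta-\pi_\alpha(x))\,d\nu(x),\qquad d\mu=\chi(\alpha)\,d\alpha\,d\beta .
$$
We restrict $\mu$ to a bounded set outside which all these functions vanish. Then $\mu$ is finite and $\int g_j\,d\mu=1$. By compactness, the curve $\Cab$ meets $\operatorname{supp}\nu$ whenever $g_j(\alpha,\beta)>0$ for all large $j$. Until the end of Section 2, constants may depend also on $f$, $I$ and $\chi$.

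\begin{lemma}\label{slice}
Suppose that $\nu(\Ball(x,e^{-r}))\le C_2r^{-10}e^{-(n-1)r}$ for all $x$ and all $r\ge1$. Then
$$
\|g_{j+1}-g_j\|_{L^2(\mu)}\ll_{C_2}j^{-5}.
$$
Suppose in addition that $D>0$ and $\iint|x-x'|^{-(n-1)-\rho}\,d\nu\,d\nu<\infty$ for all $0<\rho<D$. Then $\dim(\Cab\cap\operatorname{supp}\nu)\ge D$ on a set of $(\alpha,\beta)$ of positive measure.
\end{lemma}

\begin{proof}
For two points $x,x'$ put $\zeta=\xi-\xi'$ and $v=\pi_0(x)-\pi_0(x')$. Then $|x-x'|\asymp|\zeta|+|v|$. Let $\Theta_j$ be the convolution of $\chi_{j+1}-\chi_j$ with itself. We have
$$
\|g_{j+1}-g_j\|^2=\iint K_j\,d\nu\,d\nu,\qquad K_j(x,x')=\int\chi(\alpha)\,\Theta_j(v-\alpha\zeta)\,d\alpha .
$$
Trivially $|K_j|\ll e^{(n-1)j}$. If $K_j\ne0$, then $|v|\le|\zeta|+2e^{-j}$. So $|\zeta|\asymp|x-x'|$ when $K_j\neq0$ and $|x-x'|\ge Ce^{-j}$. In this case, since $\int\Theta_j=0$,
$$
|K_j|=|\zeta|^{-(n-1)}\left|\int\Bigl(\chi\Bigl(\frac{v-y}\zeta\Bigr)-\chi\Bigl(\frac v\zeta\Bigr)\Bigr)\Theta_j(y)\,dy\right|\ll e^{-j}|x-x'|^{-n}.
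$$
Summing over the shells $|x-x'|\asymp e^{-i}$ gives $\|g_{j+1}-g_j\|^2\ll_{C_2}\sum_{1\le i\le j}e^{i-j}i^{-10}\ll j^{-10}$.

In particular, $g_j$ converges almost everywhere and in $L^2(\mu)$ to a function $g$ with integral one. Consider the measures $\chi_j(\beta-\pi_\alpha(x))\,d\nu(x)$, whose total masses are $g_j(\alpha,\beta)$. The same computation with $\chi_j*\chi_j$ in place of $\Theta_j$ gives a kernel $\ll|x-x'|^{-(n-1)}$. So the $\mu$-integrals of the $\rho$-energies of these measures are bounded in $j$.

By Fatou's lemma, for almost every $(\alpha,\beta)$ the energies are bounded along a subsequence. Where $g>0$, a weak limit along this subsequence is a non-zero measure of finite $\rho$-energy on $\Cab\cap\operatorname{supp}\nu$. So this set has dimension at least $\rho$. Now let $\rho$ increase to $D$ along a sequence.
\end{proof}

\subsection{Proof of the lower bounds in Theorem \ref{T2}}

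For rational $\alpha',\beta'$ the map $(\xi,y)\mapsto(\xi,y+\alpha'\xi+\beta')$ sends $\Cab$ to $\mathcal C_{\alpha+\alpha',\beta+\beta'}$. A point $x$ and its image $x'$ satisfy $\psi^*_{x'}(cX)\le c\,\psi_x^*(X)$ and $\psi^*_{x}(cX)\le c\,\psi_{x'}^*(X)$ with $c=c(\alpha',\beta')$. So the map preserves total irrationality, exponents and dimensions. It turns a bound by $\Psi_\gamma$ into a bound by $\Psi_{\gamma'}$ for any $\gamma'<\gamma$.

The rational translates of a set of positive measure cover almost all of $\R^{2n-2}$. Therefore it is enough to prove each existence statement for a set of $(\alpha,\beta)$ of positive measure.

We shall also use the following observation. If a function has slopes in $[0,1]$, then its difference from $\sigma$ is smallest, on each interval $[a_k,a_{k+1}]$, at an endpoint. So for $r\ge a_0$ a lower bound for $\sigma$ by such a function need only be checked at the points $a_k$.

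\medskip\noindent
{\bf Parts (a) and (b).} Let $0<\delta<\frac14$, and let $k_0$ be large. For $k\ge0$ put $i=k+k_0$ and $\Sigma_k=2^i\sqrt i$. For $k\ge1$ put
$$
\varphi_k=\Sigma_k-\Sigma_{k-1},\qquad h_k=(1+\delta i^{-2})\,\Sigma_{k+1}.
$$
Expanding the square roots, we find
$$
\frac{\varphi_k}{h_k}=\frac{2\sqrt i-\sqrt{i-1}}{4\sqrt{i+1}\,(1+\delta i^{-2})}=\frac14+\Bigl(\frac1{16}-\frac\delta4\Bigr)\frac1{i^2}+O(i^{-3}).
$$
So (\ref{adm}) holds and $\varphi_k\ge h_k/4$. Let $\nu$ be the corresponding measure.

Let $\gamma<\frac1{16}-\frac\delta4$. Since $\log_2h_k\sim i$, we have $\varphi_k-\varphi_\gamma(h_k)\to\infty$. For $x\in\operatorname{supp}\nu$, large $k$ and $Ce^{h_k}\le X\le Ce^{h_{k+1}}$, it follows from (\ref{UL}) that
\begin{equation}\label{rate}
\psi_x^*(X)\le Ce^{-nh_{k+1}-\varphi_{k+1}}\le\Psi_\gamma(Ce^{h_{k+1}})\le\Psi_\gamma(X).
\end{equation}

Next take a large integer $k_1$. For $0\le\theta\le\frac14$ let $\nu^\theta$ be the measure obtained by keeping all the $h_k$ and replacing $\varphi_k$ by $\max(T,\lfloor\theta h_k\rfloor)$ for $k>k_1$. This does not increase any $\varphi_k$. By (\ref{exact}) we have $\hat\omega^*=n+\theta$ on $\operatorname{supp}\nu^\theta$. We show that a set of curves of positive measure meets the supports of $\nu$ and of all the $\nu^\theta$. The constants below may depend on $\delta$ and $k_0$, but not on $\theta$ or $k_1$.

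For all these measures, (\ref{sig}) gives $\sigma(a_k)\ge\delta i^{-2}\Sigma_{k+1}$, while $a_k\asymp\Sigma_{k+1}$. Hence $\sigma(r)\ge\sqrt r-O(1)$. In (\ref{frost}) we have $k\ll\log r$, so Lemma \ref{slice} applies to all of them with the same $C_2$.

Given $j$, let $k(j)$ be the least $k$ with $s_k\ge(n+1)j$. Divide our measures into classes according to the values of $\varphi_1,\dots,\varphi_{k(j)}$. These values are monotone step functions of $\theta$, so the number of classes is $\ll1+h_1+\dots+h_{k(j)}\ll j$. The function $x\mapsto\chi_j(\beta-\pi_\alpha(x))$ has Lipschitz constant $\ll e^{nj}$. By property 3, within one class the functions $g_j$ and $g_{j+1}$ vary by $O(e^{-j})$.

Applying Lemma \ref{slice} to one member of each class, we obtain a measurable function $G_j$ such that
$$
|g_{j+1}-g_j|\le G_j\ \text{ for each of our measures},\qquad\|G_j\|_{L^2(\mu)}\ll j^{-4}.
$$
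Let $J$ be the largest $j$ with $k(j)\le k_1$. For $j=J$ there is only one class. So for each of our measures and all $j\ge J$,
$$
g_j\ge g_J^{\,\nu}-Ce^{-J}-\sum_{l\ge J}G_l,
$$
where $g_J^{\,\nu}$ is the function attached to $\nu$. As $k_1\to\infty$ we have $J\to\infty$, and the $\mu$-integral of the right-hand side tends to $1$. So for large $k_1$ the right-hand side is positive on a set of positive measure.

The corresponding curves meet all the supports. They contain totally irrational points with every exponent in $[n,n+\frac14]$, and also points satisfying (\ref{rate}). Letting $\delta\to0$ along a sequence, we obtain the existence statements in (a) and (b).

\medskip\noindent
{\bf Part (c).} Let $0<\theta<\frac14$, $w=n+\theta$ and $D=D(w)$. With a large constant $H$, put
$$
\kappa=1+\sqrt{\frac\theta{\theta+wD}},\qquad h_k=H\kappa^k,\qquad\varphi_k=\theta h_k\qquad(k\ge1).
$$
By (\ref{Dw}) we have $\theta+wD<1$. So $\kappa>1+\theta$, and (\ref{adm}) holds. Here $a_k=(1+w\kappa)h_k$, and
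$$
1-\frac{\theta\kappa^2}{\kappa-1}-D(1+w\kappa)=1-D-\bigl(\sqrt\theta+\sqrt{\theta+wD}\bigr)^2=0 .
$$
By (\ref{sig}), $\sigma(a_k)-Da_k$ is bounded, and so $\sigma(r)-Dr$ is bounded below. By (\ref{frost}), both hypotheses of Lemma \ref{slice} hold. Together with (\ref{exact}), this gives the lower bound $D(w)$ for almost every curve.

We apply this to all rational $w$, and the other values follow by monotonicity of the sets and continuity of $D(w)$. Letting $w\to n$ gives the lower bound $\frac1{n+1}$ for singular points. $\Box$

\section{Proof of the upper bounds}

\subsection{Functions $L_1,\dots,L_N$}

Let $V\subset\R^N$ be a rational subspace. Denote by $A_V\ge1$ the covolume of the lattice formed by the gradients of the forms in $V\cap\Z^N$; the zero lattice has covolume one. If $V$ does not contain the constant function $1$, then its common zero set $Z_V$ is an affine subspace of codimension $\dim V$. Put
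$$
H_V(x,t)=\begin{cases}\log A_V+t,&1\in V,\\ \log A_V+\max\bigl(0,\,t+\log\operatorname{dist}(x,Z_V)\bigr),&1\notin V.\end{cases}
$$
The covolume of $V\cap\Z^N$ in the norm $\|\cdot\|_{x,t}$ is $A_Ve^t$ in the first case and $A_V(1+e^{2t}\operatorname{dist}(x,Z_V)^2)^{1/2}$ in the second. So its logarithm lies between $H_V$ and $H_V+\frac12\log2$. Covolumes satisfy $\operatorname{cov}(V\cap W)\operatorname{cov}(V+W)\le\operatorname{cov}(V)\operatorname{cov}(W)$; see \cite{G}. Hence
\begin{equation}\label{sub}
H_{V\cap W}+H_{V+W}\le H_V+H_W+1 .
\end{equation}

Let $B$ be a large integer multiple of $\log2$, and put
$$
\Phi_V(x,t)=H_V(x,t)+8B\dim V\,(N-\dim V).
$$
For fixed $(x,t)$, let $F$ be the greatest convex function on $[0,N]$ with $F(\dim V)\le\Phi_V(x,t)$ for all $V$. Define $L_j(t)=F(j)-F(j-1)$. Then
$$
0\le L_1\le\dots\le L_N,\qquad L_1+\dots+L_N=t .
$$
Only finitely many $V$ satisfy a given upper bound for $H_V(x,0)$, and $H_V$ is non-decreasing in $t$. So the $L_j$ are continuous and piecewise linear, with finitely many pieces on each bounded interval. For the same reason, $L_1=\min_{V\ne0}\Phi_V/\dim V$ tends to infinity if $x$ is totally irrational.

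We call $V$ \emph{short} at $(x,t)$ if $\Phi_V\le F(\dim V)+4B$.

\begin{lemma}\label{temp}
{\bf1.} The subspaces which are short at $(x,t)$ form a chain under inclusion.

\noindent
{\bf2.} For every $t$ there are integers $0\le p<q\le N$ such that, immediately to the right of $t$, the functions $L_{p+1},\dots,L_q$ are equal and have slope $\frac1{q-p}$, while the other $L_j$ are constant and different from them. On this interval $F(p)=\Phi_V$ for a subspace $V$ of dimension $p$ with $H_V$ constant.

\noindent
{\bf3.} The moving level $\lambda(t)=L_{q(t)}(t)$ has no upward jumps.
\end{lemma}

\begin{proof}
Suppose that $V$ and $W$ are short and that neither contains the other. Replacing them by $V\cap W$ and $V+W$ lowers the sum of the two numbers $\dim\cdot(N-\dim)$ by at least $2$. So (\ref{sub}) gives
$$
\Phi_{V\cap W}+\Phi_{V+W}\le F(\dim V)+F(\dim W)+8B+1-16B,
$$
which contradicts the convexity of $F$. This proves statement 1.

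Let $k$ be a vertex of $F$, that is, $k\in\{0,N\}$ or $L_k<L_{k+1}$. Then $F(k)=\Phi_V$ for some $V$ of dimension $k$. By statement 1 this $V$ is unique and is the same for all nearby times. So near $t$ the function $F(k)$ is convex in time, with slopes $0$ or $1$.

If $V\subset W$ and $H_W$ has slope $0$, then so has $H_V$. Thus on an interval where all $L_j$ are linear and the vertices do not change, the slopes at the successive vertices are $0,\dots,0,1,\dots,1$. This proves statement 2.

Suppose that $\lambda$ jumps upward at $t$, and let $k$ be the largest index with $L_k(t)=\lambda(t-0)$. Then $k$ is a vertex at time $t$, and the slope of $F(k)$ drops from $1$ to $0$. This contradicts convexity in time.
\end{proof}

The quantity which controls the size of our sets is
$$
S(x,t)=\int_0^t\bigl(1-p(\tau)\bigr)\,d\tau .
$$
Like the functions $L_j$, it depends on $B$.

\subsection{Counting cubes}

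We divide a unit cube into $e^{nB}$ equal cubes and repeat this process. Cubes of generation $i$ have side $e^{-iB}$.

\begin{lemma}\label{count}
Let $t=iB$ and $S_0\in\R$. The number of cubes of generation $i$ which contain a point with $S(x,t)\le S_0$ is at most $\exp\bigl((n-1)t+S_0+Ci\log B\bigr)$.
\end{lemma}

\begin{proof}
Let $Q$ be a cube of generation $l$, with centre $x_Q$. Let $x\in Q$ and $lB\le\tau\le(l+1)B$. The values of each $\Phi_V$ at $(x,\tau)$ and at $(x_Q,lB)$ differ by at most $B+C$, and so the same is true of $F$. Therefore every $V$ with $\Phi_V=F(\dim V)$ at $(x,\tau)$ is short at $(x_Q,lB)$.

By Lemma \ref{temp}, these subspaces belong to one chain which depends only on $Q$. Choose orthonormal affine coordinates $z_1,\dots,z_n$ in which every member $V\not\ni1$ of the chain has $Z_V=\{z_1=\dots=z_{\dim V}=0\}$. If $H_V$ has slope zero, then $\operatorname{dist}(x,Z_V)\le e^{-\tau}$. So $p(\tau)\le\#\{j:|z_j(x)|\le e^{-\tau}\}$, and
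$$
\exp\int_{lB}^{(l+1)B}p\,d\tau\le\prod_{j=1}^n\min\Bigl(e^B,\max\bigl(1,e^{-lB}/|z_j(x)|\bigr)\Bigr).
$$
The right-hand side varies by a bounded factor on each subcube $Q'$ of generation $l+1$. Its mean value over $Q$ is $\ll B^n$, because each factor has mean $\ll B$ over any interval of length $\asymp e^{-lB}$. Hence
$$
\sum_{Q'\subset Q}\ \sup_{x\in Q'}\ \exp\int_{lB}^{(l+1)B}p\,d\tau\le CB^ne^{nB}.
$$
By induction, the sum of $\sup e^{t-S(x,t)}$ over the cubes of generation $i$ is at most $(CB^n)^ie^{nt}$. Each cube to be counted contributes at least $e^{t-S_0}$ to this sum.
\end{proof}

\begin{lemma}\label{ae}
For almost all $(\alpha,\beta)$, and also for every fixed $\alpha$ and almost all $\beta$, the following holds for all large $B$.

\noindent
{\bf1.} $S(x,t)\ge-t/\sqrt B$ for all $x\in\Cab$ and all $t\ge B^2$.

\noindent
{\bf2.} For every rational $D>0$, the set of $x\in\Cab$ with $S(x,t)<Dt$ for arbitrarily large $t$ has Hausdorff dimension at most $D+CB^{-1}\log B$.
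\end{lemma}

\begin{proof}
Restrict $(\alpha,\beta)$ to a bounded set, so that the curves lie in finitely many unit cubes. In this proof, implied constants may depend on this set and on $f$. For each $\alpha$, the set of $\beta$ for which $\Cab$ meets a given cube of side $e^{-t}$ has measure $\ll e^{-(n-1)t}$. So the mean number of cubes from Lemma \ref{count} which meet $\Cab$ is $\ll\exp(S_0+Ci\log B)$.

The function $S$ is $n$-Lipschitz in $t$. If statement 1 fails for a large $B$, then $S(x,iB)\le-i\sqrt B/2$ for some $x\in\Cab$ and some $i\ge B$. The measure of such parameters is $\ll\sum_{i\ge B}e^{-i\sqrt B/4}$. This is summable over $B$, and the Borel--Cantelli lemma applies.

For statement 2, use $S_0=DiB+nB$. If $\rho>D+CB^{-1}\log B$, then the sum of the $\rho$-th powers of the sides of the corresponding cubes meeting $\Cab$, over all generations, has finite mean. So it is finite almost everywhere. Every point in question lies in infinitely many of these cubes.
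\end{proof}

\subsection{The main inequality}

Let $x$ be totally irrational. Suppose that $\psi^*_x(e^h)\le e^{-nh-\tilde\varphi(h)}$ for $h\ge\tilde h$, where $\tilde\varphi$ is positive and $\frac12$-Lipschitz. At time $Nh+\tilde\varphi(h)$ there is a non-zero integer form of norm $\ll e^h$, and so $L_1<h+9nB$ at that time. As $L_1$ is non-decreasing, we get
\begin{equation}\label{dict}
t\ge NL_1(t)+\tilde\varphi(L_1(t))-CB\qquad\text{whenever }L_1(t)\ge\tilde h+9nB .
\end{equation}
The next proposition derives (\ref{heur}) from an inequality of this type.

\begin{prop}\label{main}
Let $x$ be totally irrational and $h_*>0$. Let $\varphi$ be positive and $\frac12$-Lipschitz on $[h_*,\infty)$, and assume that
\begin{equation}\label{H}
t\ge NL_1(t)+\varphi(L_1(t))\qquad\text{whenever }L_1(t)\ge h_* .
\end{equation}
Then $S(x,t)\le t/N+Nh_*$ for all $t$.

Assume further that $|D|\le\frac25$, that $h_0\ge h_*$, and that $S(x,t)\ge Dt$ whenever $L_1(t)\ge h_0$. Then there is an unbounded sequence $h_0<h_1<\dots$ such that for all $k\ge0$
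\begin{equation}\label{key}
(1-D)h_k+Nh_*\ \ge\ \sum_{j=1}^{k+1}\varphi(h_j)+D\bigl(nh_{k+1}+\varphi(h_{k+1})\bigr).
\end{equation}
\end{prop}

\begin{proof}
{\bf1. A monotone function.} Put
$$
Y=\sum_{2\le i<j\le N}(L_j-L_i)=\sum_{j=2}^N(2j-N-2)L_j,\qquad\Lambda=L_1-Y-S .
$$
By Lemma \ref{temp}, $Y'=p+q-N-1$ if $p\ge1$, and $Y'=-(q-1)(N-q)/q$ if $p=0$. Hence
\begin{equation}\label{der}
\Lambda'=N-q\quad\text{if }p\ge1,\qquad\qquad\Lambda'=\frac{(q-1)(N-q-1)}q\quad\text{if }p=0 .
\end{equation}
So $\Lambda'\ge0$ unless $(p,q)=(0,N)$, and in that case $\Lambda'\ge-1$. In that case we also have $t=NL_1$, so (\ref{H}) forces $L_1<h_*$ and $t<Nh_*$. Thus $\Lambda\ge-Nh_*$ everywhere, and $\Lambda$ is non-decreasing once $L_1\ge h_*$. Since $Y\ge0$ and $L_1\le t/N$, the first assertion follows.

\medskip\noindent
{\bf2. The sequence $h_k$.} Given $h_k$, let $a_k$ be the last time with $L_1=h_k$. Then $p(a_k)=0$, and so $q(a_k)<N$. Let $u_k$ be the first later time with $q=N$. It exists because $L_N\ge t/N$, while $L_N$ is constant as long as $q<N$.

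Put $h_{k+1}=L_1(u_k)$, and let $b_k$ be the first time with $L_1=h_{k+1}$. Since $p(u_k)\ge1$, we have
$$
a_k<b_k\le u_k<a_{k+1},\qquad p\ge1\ \text{ on }[b_k,u_k].
$$
The pair $(p,q)$ changes in each interval $[a_k,a_{k+1}]$, so $a_k\to\infty$ and $h_k\to\infty$.

Just before $b_k$ the function $L_1$ is moving, and just after $b_k$ it is not. As $\lambda$ does not jump upward, we have $\lambda(b_k)=L_2(b_k)=h_{k+1}$. So (\ref{H}) gives
\begin{equation}\label{gap}
\sum_{j=3}^N\bigl(L_j(b_k)-h_{k+1}\bigr)=b_k-Nh_{k+1}\ge\varphi(h_{k+1}).
\end{equation}

\noindent
{\bf3. Growth of $\Lambda$.} Let $U=\sum_j\max(0,L_j-\lambda)$. By (\ref{gap}), $U(b_k)\ge\varphi(h_{k+1})$, whereas $U(u_k)=0$. The function $U$ has no downward jumps. On $[b_k,u_k]$ its slope is $-\frac{N-q}{q-p}$, which is at least $-\Lambda'$ by (\ref{der}). So $\Lambda(u_k)-\Lambda(b_k)\ge\varphi(h_{k+1})$, and therefore
\begin{equation}\label{loss}
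\Lambda(a_k)\ge\sum_{j=1}^k\varphi(h_j)-Nh_* .
\end{equation}

\noindent
{\bf4. The value of $Y$ at $a_k$.} Put $\ell=L_2(a_k)$ and $\delta=h_{k+1}-\ell\ge0$. Keeping only the pairs with $i=2$ or $j=N$ in the definition of $Y$, we get $Y\ge(n-1)(L_N-L_2)$. The function $L_N$ is constant on $[a_k,b_k]$, so by (\ref{gap})
\begin{equation}\label{Y}
Y(a_k)\ge\varphi(h_{k+1})+(n-1)\delta .
\end{equation}

As $\lambda$ does not jump upward, from time $a_k$ the function $L_1$ moves alone until it reaches $\ell$. This happens at time $a_k+\ell-h_k$, and we apply (\ref{H}) there. We also have $a_k-h_k=L_2(a_k)+\dots+L_N(a_k)$. These two facts give
\begin{equation}\label{two}
nh_{k+1}+\varphi(h_{k+1})-\bigl(n+\tfrac12\bigr)\delta\ \le\ a_k-h_k\ \le\ nh_{k+1}+Y(a_k).
\end{equation}
We claim that
\begin{equation}\label{dip}
Y(a_k)+D(a_k-h_k)\ge\varphi(h_{k+1})+D\bigl(nh_{k+1}+\varphi(h_{k+1})\bigr).
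\end{equation}
For $D\ge0$ this follows from (\ref{Y}) and the left inequality in (\ref{two}), because $D(n+\frac12)\le n-1$. For $D<0$ it follows from (\ref{Y}) and the right inequality.

Finally, $Da_k\le S(x,a_k)=h_k-Y(a_k)-\Lambda(a_k)$. Together with (\ref{loss}) and (\ref{dip}), this is (\ref{key}).
\end{proof}

\subsection{End of the proof of Theorem \ref{T2}}

Fix $(\alpha,\beta)$ satisfying the conclusions of Lemma \ref{ae}.

\medskip\noindent
{\bf Part (b).} Suppose that $x\in\Cab^*$ and $\psi^*_x(X)\le\Psi_\gamma(X)$ for all large $X$, where $\gamma>\frac1{16}$. Choose $\gamma>\gamma_1>\gamma_2>\gamma_3>\frac1{16}$. We take $B$ large in terms of $x$ and these numbers.

By (\ref{dict}), condition (\ref{H}) holds with $\varphi=\varphi_{\gamma_1}$ and $h_*=B^2$. By Lemma \ref{ae} we may apply Proposition \ref{main} with $h_0=B^3$ and $D=-B^{-1/2}$. Put $\Sigma_k=\sum_{j=1}^k\varphi(h_j)$. Since $h_{k+1}\le4\Sigma_{k+1}$, inequality (\ref{key}) gives
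\begin{equation}\label{rec}
\Sigma_{k+1}\le(1+CB^{-1/2})\,h_k\qquad(k\ge0).
\end{equation}
In particular $h_{k+1}\le5h_k$. Let $m=\lfloor B^{1/5}\rfloor$. For $1\le k\le m$ we have $\log_2h_k\ll B^{1/5}$, and so by (\ref{rec})
$$
\Sigma_k-\Sigma_{k-1}=\varphi(h_k)\ge\Bigl(\frac14+\frac{\gamma_2}{(\log_2h_k)^2}\Bigr)\Sigma_{k+1}.
$$
For the sequence $y_k=2^{-k}\Sigma_k$ this reads
\begin{equation}\label{yk}
2y_k-y_{k-1}\ge\Bigl(1+\frac{4\gamma_2}{(\log_2h_k)^2}\Bigr)y_{k+1}\qquad(1\le k\le m).
\end{equation}

So the sequence $y_k$ is concave in this range, with $y_0=0$ and $0<y_1\le h_0$. Therefore $h_k\le4\cdot2^ky_k\le4k2^kB^3$, and $\log_2h_k\le k+C\log B$. For $k\ge(\log B)^2$ we may thus replace the factor in (\ref{yk}) by $1+4\gamma_3/k^2$.

Put $r_k=k(y_k-y_{k-1})/y_k$. Concavity gives $r_k\le1$. For $k\le m/2$ it also gives $0<y_{2k}\le y_k(1+r_k)$, so $|r_k|\le1$. For $(\log B)^2\le k\le m/2$ we now obtain from (\ref{yk})
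$$
r_{k+1}\le\frac{(k+1)(r_k-4\gamma_3/k)}{k+r_k}
=r_k+\frac{r_k-r_k^2-4\gamma_3}k+O_\gamma(k^{-2})
\le r_k-\frac{4\gamma_3-\frac14}k+O_\gamma(k^{-2}).
$$
Here $4\gamma_3>\frac14$, and the sum of $1/k$ over this range tends to infinity with $B$. This contradicts $|r_k|\le1$.

\medskip\noindent
{\bf Part (a).} A point with $\hat\omega^*(x)>n+\frac14$ would satisfy $\psi^*_x(X)\le\Psi_1(X)$ for all large $X$, which we have just excluded. The bound $\hat\omega^*\ge n$ is Dirichlet's theorem.

\medskip\noindent
{\bf Part (c).} Let $n<w\le n+\frac14$, and let $D$ be rational with $D(w)<D\le\frac25$. Choose $w_1\in(n,w)$ with $D(w_1)<D$. Put $\theta=w_1-n$ and $c=\theta+w_1D$.

Fix a large $B$, and let $x\in\Cab^*$ satisfy $\hat\omega^*(x)\ge w$. By (\ref{dict}), condition (\ref{H}) holds with $\varphi(h)=\theta h$ and some $h_*$. Suppose that $S(x,t)\ge Dt$ for all large $t$. Then (\ref{key}) holds for some unbounded sequence $h_k$. Put $v_k=(h_1+\dots+h_k)/h_k\ge1$. Dividing (\ref{key}) by $h_k$, we get
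$$
1-D+o(1)\ge\theta v_k+\frac{c\,v_k}{v_{k+1}-1}.
$$
So $v=\limsup v_k$ is finite and greater than one, and
$$
1-D\ge\theta v+\frac{cv}{v-1}=\theta+c+\theta(v-1)+\frac c{v-1}\ge\bigl(\sqrt\theta+\sqrt c\,\bigr)^2 .
$$
By (\ref{Dw}) this means $D\le D(w_1)$, a contradiction.

Hence $S(x,t)<Dt$ for arbitrarily large $t$. By Lemma \ref{ae}, the set of these points $x$ has dimension at most $D+CB^{-1}\log B$. Letting $B\to\infty$ and $D\to D(w)$ gives the required upper bound.

If $x\in\Cab^*$ is singular, we may take for $\tilde\varphi$ in (\ref{dict}) an arbitrarily large constant. So (\ref{H}) holds with $\varphi=1$ and some $h_*$, and Proposition \ref{main} gives $S(x,t)\le t/N+Nh_*$. By Lemma \ref{ae}, the set of these points has dimension at most $\frac1N=\frac1{n+1}$. $\Box$

\end{document}
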